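\documentclass[journal,11pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[noadjust]{cite}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{\huge NBIHT: A Short Proof of the Optimal Error Decay Rate by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Normalized binary iterative hard thresholding (NBIHT) recovers an $s$-sparse unit vector in $\R^N$ from the signs of $m$ Gaussian measurements, with an error that decays like $1/m$ up to logarithmic factors. This was proved by Friedlander, Jeong, Plan, and Y{\i}lmaz, and sharpened by Matsumoto and Mazumdar. The known proofs are long, largely because the sign function is discontinuous.

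This paper gives a short, elementary proof. Convexity bounds the error of an NBIHT step by difference quotients of the Lipschitz function $v\mapsto\|Av\|_1$. One Chernoff bound and one net then finish the argument. The proof covers all sparse signals simultaneously and gives the error $O(s\log(mN/s)/m)$. This implies the theorem of Friedlander et al.\ and removes the square root of a logarithm from the bound of Matsumoto and Mazumdar.
\end{abstract}

\section{Introduction}

Compressed sensing concerns the recovery of a sparse vector $x\in\R^N$ from a small number of linear measurements $Ax$. In practice these measurements are quantized, and the coarsest quantizer retains only their signs. The resulting problem of estimating $x$ from $b=\sign(Ax)$ is known as \emph{one-bit compressed sensing} \cite{BB}. The signs carry no information about the length of $x$, so $x$ is taken to be a unit vector.

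Jacques, Laska, Boufounos, and Baraniuk \cite{JLBB} showed that the worst-case error of any decoder decays no faster than $1/m$, where $m$ is the number of measurements. They also introduced \emph{binary iterative hard thresholding} (BIHT) and its normalized version, NBIHT. Friedlander, Jeong, Plan, and Y{\i}lmaz \cite{FJPY} were the first to prove that NBIHT attains the rate $1/m$, up to logarithmic factors, when $A$ is Gaussian.

The iterates depend on $A$, so the analysis needs an estimate for $A^T(\sign(Ax)-\sign(Ay))$ that holds for all sparse $y$ at once. Such an estimate is called a \emph{restricted approximate invertibility condition} (RAIC). The expression is discontinuous in $y$, and a bound at the points of a net does not pass directly to nearby points.

We remove the discontinuity before any probability is used. The vector $A^T\sign(Av)$ is a subgradient of the convex function $v\mapsto\|Av\|_1$, so its component in any direction is at most a difference quotient of that function. Difference quotients with a fixed step are Lipschitz, and the usual net argument applies to them. The result is that the NBIHT iterates satisfy
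\[
\|x_k-x\|_2=O\!\left(\frac{s\log(mN/s)}{m^{1-2^{-k}}}\right)
\]
for all $k$ and all $s$-sparse unit vectors $x$, with probability at least $1-2m^{-40}$.

\subsection{Related Works}

The RAIC originates in \cite{FJPY}. There it is proved on a sequence of shrinking annuli around $x$, each with its own net. Every row of $A$ is split into three orthogonal components that are estimated separately, and the local binary embedding theorem of Oymak and Recht \cite{OR} controls the sign changes between a vector and its net point. The first iterate and the innermost ball need further arguments.

The closest result to ours is that of Matsumoto and Mazumdar \cite{MM}. They obtained a guarantee that is uniform in $x$ and nearly linear in $s$. The square-root form of the RAIC used below is theirs, and so is the recursion that turns it into the exponent $1-2^{-k}$. Their proof of the RAIC treats distant and nearby pairs separately, and for nearby pairs it counts the sign patterns that occur in a small cap. Chen and Yuan \cite{CY} merged the two cases in a covering argument that also applies to other quantizers and signal sets. It builds on small-ball, separation, and conditional moment estimates. More recently, Chen and Maleki \cite{CM} treated signals that are not exactly sparse by means of a new hyperplane tessellation bound. Mazumdar and Mukherjee \cite{MMu} analyzed unnormalized BIHT, taking the RAIC of \cite{MM} as an input.

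Our contribution is the proof of the RAIC. It uses no embedding or tessellation theorem, no count of sign changes or sign patterns, and no splitting into components or distance regimes. The principle behind it is classical: control of a convex function gives control of its subgradients \cite[Theorem 24.5]{Rock}. It has been used for convex $M$-estimators \cite{Niem} and, in related forms, in stochastic optimization \cite{DD}. Replacing signs by a continuous quantity before passing to a net is also the idea behind the soft Hamming distance of Plan and Vershynin \cite{PV}. We are not aware of an earlier proof of the RAIC by difference quotients.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\|\cdot\|_1$ for the $\ell_1$ norm. Throughout, $1\le s\le N$, and $S_s$ is the set of unit vectors in $\R^N$ with at most $s$ nonzero entries. The dual norm associated with $S_{2s}$ is
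\[
\|v\|_*:=\sup_{u\in S_{2s}}\inner{v,u}.
\]
The operator $T_s$ retains $s$ entries of largest magnitude, with ties broken arbitrarily, and sets the others to zero. The function $\sign$ acts entrywise, with $\sign(0)=-1$. An $\eta$-net of a set is always a subset of that set.

The rows $a_1,\dots,a_m$ of $A$ are independent copies of $a\sim\mathcal N(0,I_N)$. We put $\tau:=\sqrt{\pi/2}$, so that $\tau\,\E|\inner{a,v}|=\|v\|$ for every $v\in\R^N$.

\section{Global convergence of NBIHT}

\subsection{The algorithm}

Algorithm~\ref{alg} is the method analyzed in \cite{FJPY}, with the same step size $\tau$. Should $z_{k+1}$ vanish, $x_{k+1}$ may be any element of $S_s$.

\begin{algorithm}
\caption{Normalized BIHT}\label{alg}
\begin{algorithmic}
\State \textbf{Inputs:} $A$, $b=\sign(Ax)$, the sparsity $s$, and a starting point $x_0\in S_s$
\For{$k=0,1,2,\dots$}
\State $z_{k+1}:=x_k+\frac{\tau}{m}A^T\bigl(b-\sign(Ax_k)\bigr)$
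\State $x_{k+1}:=T_s(z_{k+1})/\|T_s(z_{k+1})\|$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Main convergence theorem}

\begin{thm}\label{thm:main}
There is a universal constant $C\ge4$ with the following property. Suppose that
\begin{equation}\label{eq:hyp}
0<\delta\le\frac12\qquad\text{and}\qquad \delta m\ge 40\,s\log\frac{N}{s\delta}.
\end{equation}
Then, with probability at least $1-2e^{-\delta m}$, for all $x,x_0\in S_s$ and all $k\ge0$,
\begin{equation}\label{eq:main}
\|x_k-x\|\le C\,\delta^{\,1-2^{-k}}.
\end{equation}
\end{thm}

The proof is given in Section~\ref{sec:main}. A suitable choice of $\delta$ yields the main theorem of \cite{FJPY}, which is the bound \eqref{eq:FJPY} below.

\begin{cor}\label{cor}
Let $m\ge2$. With probability at least $1-2m^{-40}$, for all $x,x_0\in S_s$ and all $k\ge1$,
\begin{equation}\label{eq:rate}
\|x_k-x\|\le 40C\,\frac{s\log(mN/s)}{m^{1-2^{-k}}}.
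\end{equation}
In particular, if $N\ge2s$, then on the same event, for a universal constant $C'$,
\begin{equation}\label{eq:FJPY}
\|x_k-x\|\le C'\,\frac{(s\log(N/s))^{7/2}(\log m)^{12}}{m^{1-\frac12\left(\frac56\right)^{\lfloor k/25\rfloor-1}}}.
\end{equation}
\end{cor}

\begin{proof}
Take $\delta=40s\log(mN/s)/m$. Then $\delta m\ge40\log m\ge1$, so $1/\delta\le m$ and the second condition in \eqref{eq:hyp} holds. If $\delta\le1/2$, Theorem~\ref{thm:main} gives \eqref{eq:main} with probability at least $1-2m^{-40}$. If $\delta>1/2$, then \eqref{eq:main} is trivial, since its right side is at least $2$. Now \eqref{eq:rate} follows from $(\delta m)^{1-2^{-k}}\le\delta m$.

For \eqref{eq:FJPY}, note that $2^{-k}\le\frac12(\frac56)^{k-1}\le\frac12(\frac56)^{\lfloor k/25\rfloor-1}$ when $k\ge1$. Since $\log m$ and $\log(N/s)$ are both at least $\log2$, we also have
\[
s\log(mN/s)\le3s\log(N/s)\log m\le 3(\log 2)^{-27/2}\,(s\log(N/s))^{7/2}(\log m)^{12}.\qedhere
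\]
\end{proof}

\begin{rem}
In \cite[Theorem 1]{FJPY}, the bound \eqref{eq:FJPY} is stated for a fixed $x$, with probability $1-O(m^{-3})$, and for $m>\max\{cs^{10}\log^{10}(N/s),24^{48}\}$. It presupposes that $N/s$ stays away from $1$, since its right side vanishes at $N=s$. The condition $N\ge 2s$ makes this convention explicit, and $2$ may be replaced by any constant greater than $1$. If $\log(N/s)$ is instead read as $\log(eN/s)$, the same deduction gives \eqref{eq:FJPY} for all $s\le N$.
\end{rem}

\begin{rem}
The guarantee of \cite{MM} has the form \eqref{eq:main}, but requires more measurements than \eqref{eq:hyp} by a factor of order $\sqrt{\log(1/\delta)}$; see also its restatement in \cite{MMu}. For fixed $N\ge s\ge2$, the limiting order $(\log m)/m$ in \eqref{eq:rate} is the best possible for a guarantee that is uniform in $x$. Indeed, the hyperplanes $a_i^\perp$ cut the unit circle of a coordinate plane at $m$ independent, uniformly distributed antipodal pairs. With probability tending to one, the longest resulting arc has length of order $(\log m)/m$ \cite{Dev}, and all its interior points have the same measurements.
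\end{rem}

\section{Single-scale analysis and outline of the proof}

The argument concerns the two random functions
\[
f(v):=\frac{\tau}{m}\|Av\|_1-\|v\|,\qquad g(v):=\frac{\tau}{m}A^T\sign(Av)-v.
\]
The function $f$ is Lipschitz and has mean zero at every point. The function $g$ is discontinuous, and it describes the error of the gradient step:
\begin{equation}\label{eq:step}
z_{k+1}-x=g(x)-g(x_k).
\end{equation}
We link the two through a sum of difference quotients. For $0<\delta\le1/2$ and unit vectors $x,y,u$, let
\begin{equation}\label{eq:Z}
Z(x,y,u):=\frac{f(x+\delta u)-f(x)}{\delta}+\frac{f(y-\delta u)-f(y)}{\delta}.
\end{equation}
The proof has three steps.
\begin{enumerate}
\item For every matrix $A$, convexity gives $\inner{g(x)-g(y),u}\le Z(x,y,u)+\delta$. An upper bound suffices, because $\|\cdot\|_*$ is a supremum over $u$.
\item A row of $A$ contributes to the two quotients with opposite signs, and the contributions cancel unless its hyperplane separates two of the four points in \eqref{eq:Z}. This has probability at most $\rho=\|x-y\|+2\delta$, and a Chernoff bound gives $Z\le O(\sqrt{\delta\rho})$ with high probability. Since $Z$ is Lipschitz, a single net makes the bound uniform.
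\item By \eqref{eq:step}, an iteration therefore turns an error $r\ge\delta$ into an error $O(\sqrt{\delta r})$. The theorem follows by induction.
\end{enumerate}

\section{Toward the proof of convergence}

\subsection{Projection onto sparse unit vectors}

Thresholding and normalization can be treated together.

\begin{lem}\label{lem:proj}
For every $x\in S_s$, the iterates satisfy $\|x_{k+1}-x\|\le2\|z_{k+1}-x\|_*$.
\end{lem}

\begin{proof}
Write $z=z_{k+1}$ and $w=x_{k+1}$. The Cauchy--Schwarz inequality on the support of $x$ gives $\inner{z,x}\le\|T_s(z)\|=\inner{z,w}$. Since $w$ and $x$ are unit vectors and $w-x$ is $2s$-sparse,
\[
\tfrac12\|w-x\|^2=\inner{-x,w-x}\le\inner{z-x,w-x}\le\|z-x\|_*\,\|w-x\|.\qedhere
\]
\end{proof}

\subsection{From signs to difference quotients}

\begin{lem}\label{lem:convex}
For every matrix $A$ and all unit vectors $x,y,u$,
\[
\inner{g(x)-g(y),u}\le Z(x,y,u)+\delta.
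\]
\end{lem}

\begin{proof}
We have
\begin{align*}
\|A(x+\delta u)\|_1&\ge\inner{\sign(Ax),A(x+\delta u)}=\|Ax\|_1+\delta\inner{A^T\sign(Ax),u},\\
\|x+\delta u\|&\le\tfrac12\bigl(1+\|x+\delta u\|^2\bigr)=\|x\|+\delta\inner{x,u}+\tfrac12\delta^2.
\end{align*}
Hence $f(x+\delta u)-f(x)\ge\delta\inner{g(x),u}-\delta^2/2$. Add the same inequality with $(y,-u)$ in place of $(x,u)$, and divide by $\delta$.
\end{proof}

\subsection{Three standard facts}

\begin{itemize}
\item[(F1)] \emph{If $\|v\|=1$ and $w\ne0$, then $\PP(\sign\inner{a,v}\ne\sign\inner{a,w})\le\|v-w\|$.}

By rotation invariance, the probability equals $\theta/\pi$, where $\theta$ is the angle between $v$ and $w$. If $\theta\le\pi/2$, then $\|v-w\|\ge\sin\theta\ge\theta/\pi$. Otherwise $\|v-w\|\ge1$.

\item[(F2)] \emph{Let $0<\eta\le1$ and $M=(3eN/(s\eta))^s$. Then $S_s$ has an $\eta$-net with at most $M$ points, and $S_{2s}$ has one with at most $M^2$ points.}

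The unit sphere of $\R^d$ has an $\eta$-net with at most $(3/\eta)^d$ points \cite[Corollary 4.2.13]{Ver}. There are at most $(eN/s)^s$ index sets of size $s$, and every index set of size at most $2s$ lies in the union of two of them.

\item[(F3)] \emph{With probability at least $1-e^{-m/2}$, we have $\|A\|\le\sqrt N+2\sqrt m$.}

This is the case $t=\sqrt m$ of the bound $\PP(\|A\|>\sqrt N+\sqrt m+t)\le e^{-t^2/2}$ \cite[Theorem II.13]{DS}.
\end{itemize}

\section{Main technical proposition}\label{sec:main}

\begin{prop}[RAIC]\label{prop:raic}
There is a universal constant $C_1\ge1$ such that, under \eqref{eq:hyp}, with probability at least $1-2e^{-\delta m}$,
\[
\|g(x)-g(y)\|_*\le C_1\sqrt{\delta\max\{\|x-y\|,\delta\}}\qquad\text{for all }x,y\in S_s.
\]
\end{prop}

The proposition rests on the following bound for a single triple, which is proved in Section~\ref{sec:proofs}.

\begin{lem}\label{lem:point}
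There is a universal constant $C_0>0$ such that, for $0<\delta\le1/2$ and fixed unit vectors $x,y,u$,
\[
Z(x,y,u)\le C_0\sqrt{\delta(\|x-y\|+2\delta)}
\]
with probability at least $1-e^{-2\delta m}$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:raic}]
Take the nets of (F2) with $\eta=s\delta^2/(25N)$. Since $N/(s\delta)\ge2$ and $75e<2^8$, the number of triples of net points in $S_s\times S_s\times S_{2s}$ is at most
\[
M^4=\left(75e\Bigl(\frac{N}{s\delta}\Bigr)^2\right)^{4s}\le\Bigl(\frac{N}{s\delta}\Bigr)^{40s}\le e^{\delta m}.
\]
Thus, outside an event of probability at most $e^{\delta m}e^{-2\delta m}+e^{-m/2}\le2e^{-\delta m}$, the bound of Lemma~\ref{lem:point} holds at all these triples and the bound of (F3) holds as well. Fix such a matrix $A$.

Condition \eqref{eq:hyp} implies $m\ge s$. As $\|Av\|_1\le\sqrt m\,\|A\|\,\|v\|$, the Lipschitz constant of $f$ is at most
\[
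\frac{\tau\|A\|}{\sqrt m}+1\le\tau\sqrt{\frac Ns}+2\tau+1\le\frac{5N}{s}.
\]
Given $x,y\in S_s$ and $u\in S_{2s}$, choose net points $\hat x,\hat y,\hat u$ within distance $\eta$ of them. The four arguments of $f$ in \eqref{eq:Z} move by at most $(4+2\delta)\eta\le5\eta$ in total, so
\[
|Z(x,y,u)-Z(\hat x,\hat y,\hat u)|\le\frac1\delta\cdot\frac{5N}{s}\cdot5\eta=\delta.
\]
Also $\|\hat x-\hat y\|\le\|x-y\|+2\eta\le\|x-y\|+\delta$. Lemma~\ref{lem:convex} now gives
\begin{align*}
\inner{g(x)-g(y),u}&\le Z(\hat x,\hat y,\hat u)+2\delta\\
&\le C_0\sqrt{\delta(\|x-y\|+3\delta)}+2\delta
\le(2C_0+2)\sqrt{\delta\max\{\|x-y\|,\delta\}}.
\end{align*}
Take the supremum over $u$ and set $C_1=2C_0+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $C=4C_1^2$, work on the event of Proposition~\ref{prop:raic}, and write $r_k=\|x_k-x\|$. Lemma~\ref{lem:proj} and \eqref{eq:step} give
\[
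r_{k+1}\le2\|g(x)-g(x_k)\|_*\le\sqrt{C\delta\max\{r_k,\delta\}}.
\]
The bound \eqref{eq:main} holds for $k=0$, because $r_0\le2\le C$. If it holds for $k$, then $\max\{r_k,\delta\}\le C\delta^{1-2^{-k}}$, and so
\[
r_{k+1}\le\sqrt{C^2\delta^{2-2^{-k}}}=C\delta^{1-2^{-(k+1)}}.\qedhere
\]
\end{proof}

\section{Proof for Section~\ref{sec:main}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:point}]
Put $\rho=\|x-y\|+2\delta$ and
\[
X(a):=\frac{\tau}{\delta}\Bigl(|\inner{a,x+\delta u}|-|\inner{a,x}|+|\inner{a,y-\delta u}|-|\inner{a,y}|\Bigr).
\]
Write $X=X(a)$ and $Z=Z(x,y,u)$. Since $\tau\,\E|\inner{a,v}|=\|v\|$, we have $mZ=\sum_{i=1}^m(X(a_i)-\E X)$.

\smallskip
\emph{Step 1. The summand is usually zero.}
Let $E$ be the event that the four inner products in $X$ do not all have the same sign. Applying (F1) to the pairs $(x,x+\delta u)$, $(x,y)$, and $(y,y-\delta u)$ gives $\PP(E)\le\rho$. If the four inner products have a common sign $\sigma$, then $X=\frac{\tau\sigma}{\delta}\inner{a,\delta u-\delta u}=0$. Thus $X$ vanishes outside $E$.

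\smallskip
\emph{Step 2. The summand has a bound independent of $E$.}
Let $a'$ be the orthogonal projection of $a$ onto the span of $x,y,u$. It is a standard Gaussian vector in a space of dimension at most three. By the triangle inequality, $|X|\le2\tau|\inner{a,u}|\le3\|a'\|$. The event $E$ depends only on the direction of $a'$, which is independent of $\|a'\|$. Hence
\[
\E\bigl(e^{|X|}-1\bigr)\le\E\bigl(e^{3\|a'\|}\mathbf 1_E\bigr)=\E e^{3\|a'\|}\cdot\PP(E)\le B\rho,
\]
where $B:=\E e^{3\|h\|}$, with $h\sim\mathcal N(0,I_3)$, is a finite universal constant.

\smallskip
\emph{Step 3. The Chernoff bound.}
For $0\le\lambda\le1$ and $t\in\R$, the exponential series gives $e^{\lambda t}\le1+\lambda t+\lambda^2(e^{|t|}-1)$. Therefore
\[
\E e^{\lambda X}\le1+\lambda\E X+B\lambda^2\rho\le\exp(\lambda\E X+B\lambda^2\rho).
\]
By independence of the rows, $\E e^{\lambda mZ}\le e^{B\lambda^2\rho m}$. Markov's inequality with $\lambda=\sqrt{\delta/\rho}\le1$ yields
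\[
\PP\bigl(Z>(B+2)\sqrt{\delta\rho}\,\bigr)\le e^{B\delta m-(B+2)\delta m}=e^{-2\delta m}.
\]
This is the claim, with $C_0=B+2$.
\end{proof}

\section{Discussion}

Once the subgradients in NBIHT are bounded by difference quotients, its optimal error decay follows from concentration at a point and a net. We close with three comments.

(1) The RAIC in \cite{MM,MMu} tests $g(x)-g(y)$ against unit vectors supported on a union of three sets of size $s$. Each such vector is a sum of two $2s$-sparse vectors of norm at most one, so Proposition~\ref{prop:raic} implies that version with constant $2C_1$. Deterministic consequences of that condition are therefore available under \eqref{eq:hyp}.

(2) The constant $C$ is explicit but large. We chose the estimates in Section~\ref{sec:proofs} for brevity and did not optimize them.

(3) The factor $\log m$ in \eqref{eq:rate} comes from the size of the net. A guarantee for all signals must contain such a factor, but our argument does not decide whether it must be multiplied by $s$, or whether it is needed for a fixed signal.

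\end{document}
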